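\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Sy}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\aw}{\operatorname{aw}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Abelian factorizations of uncountable symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
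Let $\Sy_X$ be the symmetric group on an infinite set $X$.  We show that $\Sy_X$ is always a product of six abelian subgroups, and that it is not a product of five when $|X|=\aleph_1$.  So six is the optimal constant in Ab\'ert's theorem that infinite symmetric groups are products of boundedly many abelian subgroups.  We also show that five subgroups suffice when $|X|$ is an uncountable strong limit cardinal, so the least number of factors depends on the cardinality of $X$.  All results are theorems of ZFC.
\end{abstract}

\section{Introduction}

By a theorem of It\^o \cite{Ito}, a group that is a product of two abelian subgroups is metabelian.  With more factors, very different groups appear.  In 2002, Ab\'ert \cite{Ab} proved that the symmetric group $\Sy_X$ on any infinite set $X$ is a product $A_1\cdots A_k$ of abelian subgroups, with $k=289$.  We call the least possible $k$ the \emph{abelian width} of $\Sy_X$, and denote it by $\aw(\Sy_X)$.  Ab\'ert's theorem raises the problem of finding the least constant that bounds $\aw(\Sy_X)$ for all infinite $X$.

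Ab\'ert and Keleti \cite{AK} obtained $209$ factors for sets of size continuum by sliding the rows and columns of the plane, and Komj\'ath \cite{Kom} studied such slides over arbitrary infinite abelian groups.  Seress \cite{Ser} then reduced the general bound to $14$.  Recently, Elliott and Levine~\cite{EL} showed that $\aw(\Sy_X)\leq9$ when $|X|$ is regular, and that $\aw(\Sy_X)\geq4$ when $X$ is countable.  They also described obstacles to extending their lower bound to larger sets, which arise already at $\aleph_1$.  For uncountable $X$, the only lower bound we know of in the literature is the value $3$ given by It\^o's theorem.

A related factorization appears in a different setting.  East \cite[Section 3]{East} showed that every element of an infinite partition monoid has the form $\al\pi\beta$, where $\pi$ is a permutation and $\al,\beta$ are two fixed partitions.  The fixed factors give each point a block of size $|X|$ of its own.  These blocks have room for a separate connection for each pair of points to be joined, and $\pi$ makes the connections.  We also use large blocks, installing all the connections in advance and letting abelian groups, which translate the blocks, decide which ones are used.  The difficulty is that a translation moves every point of its block, and the other points must also reach their correct destinations.  As with the generating pairs classified in \cite{East}, the answer turns out to depend on the cardinal $|X|$.

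Our purpose here is to show that the optimal constant is six.  Section \ref{sect:prelim} contains three elementary lemmas.  In Section \ref{sect:six}, we prove that $\aw(\Sy_X)\leq6$ for every infinite $X$ (Theorem~\ref{thm:six}).  In Section \ref{sect:aleph1}, we prove that equality holds when $|X|=\aleph_1$ (Theorem \ref{thm:aleph1}).  In Section \ref{sect:limit}, we show that $\aw(\Sy_X)\leq5$ when $|X|$ is an uncountable strong limit cardinal (Theorem \ref{thm:limit}), and deduce that the width is not the same for all infinite sets (Corollary \ref{cor:depends}).

Maps act on the right.  A \emph{partial permutation} of a set is a bijection between two of its subsets; these are regarded as sets of pairs, and are composed as relations.  We put $\N=\{1,2,\ldots\}$, identify cardinals with initial ordinals, and count finite sets as countable.  A cardinal $\ka$ is a \emph{strong limit} if $2^\mu<\ka$ for all $\mu<\ka$.  For clubs, stationary sets and elementary submodels, we refer to \cite{Jech}.

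\section{Preliminaries}\label{sect:prelim}

We begin with the property of abelian permutation groups on which everything else rests.

\begin{lemma}\label{lem:orbit}
Let $O$ be an orbit of an abelian group $A\leq\Sy_X$.  If $a,b\in A$ agree at one point of $O$, then they agree on all of $O$.
\end{lemma}

\begin{proof}
If $xa=xb$ and $c\in A$, then $xca=xac=xbc=xcb$.
\end{proof}

We call the restrictions $a|_O$, for $a\in A$, the \emph{translations} of $O$.  Exactly one translation takes a given point of $O$ to another given point.  Conversely, suppose a set is partitioned into blocks, each carrying the structure of an abelian group.  The permutations that act by a translation on each block form an abelian group, which we call the \emph{translation group} of the partition.

The next lemma lets us place fixed bijections between the factors of a product.

\begin{lemma}\label{lem:const}
Let $X_1,\ldots,X_k$ be sets of size $|X|$, let $A_i\leq\Sy_{X_i}$ be abelian, and let $g_i:X_i\to X_{i+1}$ be bijections.  If every bijection $X_1\to X_k$ belongs to $A_1g_1A_2\cdots g_{k-1}A_k$, then $\aw(\Sy_X)\leq k$.
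\end{lemma}

\begin{proof}
Put $h_1=1$ and $h_i=g_1\cdots g_{i-1}$.  The product of the abelian groups $h_iA_ih_i^{-1}$ is $A_1g_1A_2\cdots g_{k-1}A_kh_k^{-1}=\Sy_{X_1}$.
\end{proof}

\begin{lemma}\label{lem:match}
Let $|U|=|V|=\aleph_1$.  If a relation between $U$ and $V$ relates each point of either set to uncountably many points of the other, then it contains a bijection $U\to V$.
\end{lemma}

\begin{proof}
List the disjoint union of $U$ and $V$ in order type $\omega_1$.  Match each point in turn, if it is still unmatched, with an unmatched point related to it.  At each step only countably many points have been used.
\end{proof}

\section{A factorization of $\Sy_X$ with six factors}\label{sect:six}

In this section, $\ka=|X|$ is any infinite cardinal.  We will single out a class of permutations that can be produced by four abelian factors, and then use two more factors to move an arbitrary permutation into that class.

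Let $\Ga$ be the free abelian group with basis $\{e_i:i<\ka\}$, and assume that $X=\ka\times\Ga$.  We identify $i<\ka$ with the point $(i,0)$.  Let $I$ be the set of these points, ordered as ordinals, and put $J=X\sm I$.  For $y=(i,u)\in J$, let $h(y)$ be the largest of $i$ and the indices of the basis elements occurring in $u$.

Let $A$ be the translation group of the partition of $X$ into the blocks $\{i\}\times\Ga$.  Let $\si$ be the involution that interchanges $(i,e_j)$ and $(j,e_i)$ for all $i,j<\ka$, and fixes all other points.  Thus $\si$ provides one connection for each pair of blocks.  For a partial permutation $\mu$ of $I$, define partial permutations of $X$ by
\[
a_\mu:(i,u)\mapsto(i,u+e_{i\mu})\quad(i\in\dom\mu,\ u\in\Ga),
\qquad
\widehat\mu=a_\mu\,\si\,(a_{\mu^{-1}})^{-1}.
\]
If $\mu\in\Sy_I$, then $\widehat\mu\in A\si A$.  The map $\mu\mapsto\widehat\mu$ preserves inclusions and unions of chains, since each value of $\widehat\mu$ is computed from at most two pairs in $\mu$.

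\begin{lemma}\label{lem:hat}
Let $\mu$ be a partial permutation of $I$.
\begin{itemize}
\item[\emph{(\ref{lem:hat}.1)}] We have $\widehat\mu=\mu\cup\mu^\circ$ for a partial permutation $\mu^\circ$ of $J$.
\item[\emph{(\ref{lem:hat}.2)}] If $y\in J$, and every $i\leq h(y)$ lies in $\dom\mu\cap\im\mu$, then $y\in\dom\mu^\circ\cap\im\mu^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\widehat\mu^{\,-1}=\widehat{\mu^{-1}}$.  If $i\mu=j$, the three factors of $\widehat\mu$ act by
\[
(i,0)\mapsto(i,e_j)\mapsto(j,e_i)\mapsto(j,0).
\]
If $i\notin\dom\mu$, then $i\notin\dom\widehat\mu$.  So $\widehat\mu$ and its inverse restrict on $I$ to $\mu$ and $\mu^{-1}$, giving (\ref{lem:hat}.1).

Let $y=(i,u)$ be as in (\ref{lem:hat}.2).  Then $ya_\mu\si$ is defined.  Its first coordinate is either $i$, or an index $j$ with $u=e_j-e_{i\mu}$; in the latter case $j\leq h(y)$, as $u\neq0$.  So this coordinate lies in $\im\mu$, and $y\in\dom\widehat\mu$.  The same argument applies to $\mu^{-1}$.
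\end{proof}

For $g\in\Sy_X$, put $I_g=I\cap Ig^{-1}$.  We say $g$ is \emph{steep} if $|I_g|=\ka$ and, for every $y\in J$, both $yg$ and $yg^{-1}$ are elements of $I$ greater than $h(y)$.

\begin{prop}\label{prop:inner}
If $g$ and $\tau$ are steep, then $g\in A\si A\,\tau\,A\si A$.
\end{prop}

\begin{proof}
We will find $\mu,\nu\in\Sy_I$ with $g=\widehat\mu\tau\widehat\nu$.  Steepness gives four decompositions
\[
I=I_g\sqcup Jg^{-1}=I_\tau\sqcup J\tau^{-1}=I_\tau\tau\sqcup J\tau=I_gg\sqcup Jg.
\]
Choose a bijection $\mu_0:I_g\to I_\tau$, and put $\nu_0=\tau^{-1}\mu_0^{-1}g$, a bijection $I_\tau\tau\to I_gg$.  Define
\[
\mu_{n+1}=\mu_0\cup g(\nu_n^\circ)^{-1}\tau^{-1},
\qquad
\nu_{n+1}=\nu_0\cup\tau^{-1}(\mu_n^\circ)^{-1}g.
\]
The decompositions show that these are partial permutations of $I$.  By induction, both sequences are increasing.  Their unions $\mu$ and $\nu$ satisfy
\begin{equation}\label{eq:fix}
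\mu=\mu_0\cup g(\nu^\circ)^{-1}\tau^{-1},
\qquad
\nu=\nu_0\cup\tau^{-1}(\mu^\circ)^{-1}g.
\end{equation}

We claim that each $i\in I$ lies in the domain and image of both $\mu$ and $\nu$.  Suppose this holds for all smaller elements of $I$.  If $y$ is one of $ig$, $i\tau$, $i\tau^{-1}$, $ig^{-1}$, and $y\in J$, then $h(y)<i$ by steepness.  By (\ref{lem:hat}.2), any such $y$ lies in the domain and image of both $\mu^\circ$ and $\nu^\circ$.  Now either $i\in I_g=\dom\mu_0$, or $ig\in J$ and hence $ig\in\im\nu^\circ$.  In both cases \eqref{eq:fix} gives $i\in\dom\mu$.  Using $i\tau$, $i\tau^{-1}$ and $ig^{-1}$ in the same way gives $i\in\im\mu$, $i\in\dom\nu$ and $i\in\im\nu$, respectively.  So $\mu,\nu\in\Sy_I$.

Finally, the product $\widehat\mu\tau\widehat\nu$ acts as $\mu_0\tau\nu_0$ on $I_g$, as $\mu^\circ\tau\nu$ on $J$, and as $\mu\tau\nu^\circ$ on $Jg^{-1}$.  By \eqref{eq:fix} and the definition of $\nu_0$, it agrees with $g$ on each of these sets.
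\end{proof}

\begin{rem}
It is already known that a product of two abelian groups can induce every permutation of a subset of size $|X|$; see \cite[Lemma 3]{Ser} and \cite[Section 3]{EL}.  The extra feature we need is (\ref{lem:hat}.2), which controls the action on the remaining points.  The connections made by $\si$ resemble those in Stage 1 of the construction in \cite[Section 3]{East}.
\end{rem}

Write $J=\{y_\xi:\xi<\ka\}$, without repetitions, so that $h$ is bounded below $\ka$ on each proper initial segment of the list.  If $\ka=\aleph_0$, any listing will do.  Otherwise we list $J$ in order of nondecreasing $h$, noting that at most $|i|+\aleph_0$ points $y$ have $h(y)\leq i$.  Partition $X$ into sets $O_\xi$ ($\xi<\ka$) of size $\ka$, with $O_\xi\cap J=\{y_\xi\}$.  Make each $O_\xi$ an abelian group, and let $B$ be the translation group of this partition.

\begin{prop}\label{prop:outer}
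For every $f\in\Sy_X$, there exist $b,c\in B$ such that $bfc^{-1}$ is steep.
\end{prop}

\begin{proof}
At step $\xi<\ka$, we choose $b|_{O_\xi}$, then $c|_{O_\xi}$, and then a point $x_\xi\in X$.  At any moment, $b$ and $c$ denote the partial permutations chosen so far, and $g=bfc^{-1}$.  We maintain two conditions:
\begin{itemize}
\item[(i)] if $y\in J$, then each of $yg$, $yg^{-1}$ that is defined is an element of $I$ greater than $h(y)$;
\item[(ii)] the points $x_\eta$ are distinct, and $x_\eta\notin Jb$ and $x_\eta f\notin Jc$.
\end{itemize}
Both persist at limit steps.  The set
\[
N=\{y_\eta:\eta\leq\xi\}\cup\{i\in I:i\leq h(y_\eta)\text{ for some }\eta\leq\xi\}
\]
has size less than $\ka$.  During step $\xi$, any pair in $g$ violating (i) would belong to $N\times N$.  So it is enough to choose $b|_{O_\xi}$ with
\[
sb\neq tcf^{-1}\quad(s\in N\cap O_\xi,\ t\in N\cap\dom c),
\qquad
y_\xi b\neq x_\eta\quad(\eta<\xi).
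\]
Each of these requirements excludes at most one of the $\ka$ translations of $O_\xi$, and there are fewer than $\ka$ requirements, so a choice exists.  We choose $c|_{O_\xi}$ symmetrically.  Since $Jb$ and $Jc$ still have size less than $\ka$, we can then choose $x_\xi$.

At the end, $b,c\in B$ and (i) holds.  By (ii), the $\ka$ points $x_\xi b^{-1}$ all lie in $I_g$.
\end{proof}

\begin{thm}\label{thm:six}
If $X$ is any infinite set, then $\aw(\Sy_X)\leq6$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:outer}, there is a steep permutation $\tau$.  Propositions \ref{prop:inner} and \ref{prop:outer} give $\Sy_X=B\,A\si A\,\tau\,A\si A\,B$, and Lemma \ref{lem:const} applies.
\end{proof}

\section{Abelian width of $\Sy_X$ when $|X|=\aleph_1$}\label{sect:aleph1}

Throughout this section, $|X|=\aleph_1$ and $A_1,\ldots,A_5$ are abelian subgroups of $\Sy_X$.  Our aim is to show that $\Pi=A_1\cdots A_5$ is a proper subset of $\Sy_X$.  Taking inverses reverses the order of the factors, so each definition and result has a left-right dual.  As in the three-factor argument of \cite{EL}, we will distinguish cases according to the sizes of orbits, and use Lemma \ref{lem:orbit} to enumerate the possible actions on a single orbit.

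Fix a continuous chain $(M_\xi)_{\xi<\omega_1}$ of countable elementary submodels of $H(\theta)$, for a large regular $\theta$, with $X,A_1,\ldots,A_5\in M_0$ and $M_\xi\in M_{\xi+1}$.  The sets $X_\xi=X\cap M_\xi$ cover $X$.  We use two standard facts: a countable member of $M_\xi$ is a subset of $M_\xi$, and a true existential statement with parameters in $M_\xi$ has a witness in $M_\xi$.  We refer to the second as \emph{reflection}.

The \emph{level} $\ell(z)$ of $z\in\bigcup_\xi M_\xi$ is the least $\xi$ with $z\in M_{\xi+1}$.  So for $\de>0$, we have $z\in M_\de$ if and only if $\ell(z)<\de$.  The level of an $A_i$-orbit is the least level of its points.  A translation of such an orbit also has a level, since it is definable from one point and its image.

\begin{lemma}\label{lem:level}
Let $O$ be an $A_i$-orbit and $O'$ an $A_j$-orbit.
\begin{itemize}
\item[\emph{(\ref{lem:level}.1)}] An uncountable set $Z\sub X$ with $Z\in M_\de$ has exactly $\aleph_0$ points of level $\de$.
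\item[\emph{(\ref{lem:level}.2)}] If $O\cap O'$ is countable, each of its points has level $\max(\ell(O),\ell(O'))$.  In particular, all points of a countable orbit have the same level.
\item[\emph{(\ref{lem:level}.3)}] If $x,y\in O$ and $a\in A_i$, then the level of each of $x,xa,y,ya$ is at most the largest of the levels of the other three.
\end{itemize}
\end{lemma}

\begin{proof}
For (\ref{lem:level}.1), the infinite set $Z\sm X_\de$ belongs to $M_{\de+1}$.  For (\ref{lem:level}.2), a model containing both orbits contains every point of their intersection, and a model containing one such point contains both orbits.  For (\ref{lem:level}.3), each of the four points is definable from the other three, by Lemma \ref{lem:orbit}.
\end{proof}

Consider a product $\pi=a_1\cdots a_5$; in such an expression we always assume $a_i\in A_i$.  A \emph{thread} of this product is a sequence $p=(p_0,\ldots,p_5)$ with $p_i=p_{i-1}a_i$.  It is determined by any one of its entries, and $p_5=p_0\pi$.  We write $O_i$ for the $A_i$-orbit containing $p_{i-1}$ and $p_i$.

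We call $\de>0$ \emph{stable} for the product if $X_\de a_i=X_\de$ for all $i$.  The stable ordinals form a club.  If $\de$ is stable and one entry of a thread has level at least $\de$, then so do all the entries.  For such a thread, (\ref{lem:level}.2) and (\ref{lem:level}.3) give
\begin{equation}\label{eq:stable}
\ell(p_{i-1})=\ell(p_i)\quad\text{whenever $O_i$ is countable or $\ell(O_i)<\de$.}
\end{equation}

We now define two properties of the sequence $A_1,\ldots,A_5$.
\begin{itemize}
\item It is \emph{left rich at $\de>0$} if some $A_1$-orbit contains infinitely many points $x$ with $\ell(xA_2)<\de\leq\ell(x)$.  It is \emph{left rich} if this holds for a stationary set of $\de$, and \emph{left poor} if it holds for no $\de$.
\item It is \emph{right anchored} if every product $a_1\cdots a_5$ has, for all sufficiently large $\al<\omega_1$, a thread with $\ell(p_5)=\al\leq\ell(p_2)$.
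\end{itemize}
Richness at $\de$ depends only on the set $X_\de$.  Passing to a club subchain, we therefore assume from now on that on each side the sequence is either rich or poor.

The next three lemmas show that $\Pi\neq\Sy_X$ if the sequence is anchored on both sides.

\begin{lemma}\label{lem:rich}
If the sequence is left rich and right anchored, then $\Pi\neq\Sy_X$.
\end{lemma}

\begin{proof}
Let $S$ be a stationary set of ordinals at which the sequence is left rich.  For $\de\in S$, reflection gives an $A_1$-orbit $B_\de$ and an infinite set $U_\de\sub B_\de$ of points of level $\de$, whose $A_2$-orbits have level less than $\de$.  Shrinking $S$, assume that either $\ell(B_\de)<\de$ for all $\de\in S$, or $\ell(B_\de)=\de$ for all $\de\in S$.

Consider the indexed family of sets $U_\de t^{-1}$, where $\de\in S$ and $t=a|_{B_\de}$ for some $a\in A_1$ with $X_\de a=X_\de$.  Each member meets only countably many others.  Indeed, in the first case there are countably many $t$ for each $\de$, and the points of $U_\de t^{-1}$ have level $\de$.  In the second case the orbits $B_\de$ are distinct, and only countably many translations take a point of a given countable set into $U_\de$.

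The family therefore splits into countable subfamilies with pairwise disjoint unions.  In each subfamily, choose distinct points one at a time, visiting every member infinitely often.  This yields pairwise disjoint infinite sets $V_{\de,t}\sub U_\de t^{-1}$.  Deleting one point from each, we may assume their union has uncountable complement.  Choose distinct limit ordinals $\al_{\de,t}>\de$.  There is a permutation $\pi$ mapping each $V_{\de,t}$ onto the set of points of level $\al_{\de,t}$.

Suppose $\pi=a_1\cdots a_5$.  Take a sufficiently large stable $\de\in S$, and put $t=a_1|_{B_\de}$.  There is a thread with $\ell(p_5)=\al_{\de,t}\leq\ell(p_2)$.  Then $p_0\in V_{\de,t}$, so $p_1\in U_\de$.  By \eqref{eq:stable}, $\ell(p_2)=\de$, a contradiction.
\end{proof}

For $\de>0$, let $L_\de$ be the set of all $x\in X$ satisfying at least one of the following: $\ell(x)=\de$; $\ell(xA_1)=\de$; or $\ell(xA_1)>\de$ and $xA_1$ meets an $A_2$-orbit of level $\de$.  Define $R_\de$ dually, using $A_5$ and $A_4$.

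\begin{lemma}\label{lem:L}
Suppose the sequence is left poor.
\begin{itemize}
\item[\emph{(\ref{lem:L}.1)}] Each point of $X$ lies in $L_\de$ for only finitely many $\de$.
\item[\emph{(\ref{lem:L}.2)}] If $\de$ is stable for a product, and $p$ is a thread with $\ell(p_2)=\de$, then $p_0\in L_\de$.
\end{itemize}
\end{lemma}

\begin{proof}
An $A_1$-orbit $B$ meets only finitely many $A_2$-orbits of level less than $\ell(B)$, or else the sequence would be left rich at $\ell(B)$.  This proves (\ref{lem:L}.1).

For (\ref{lem:L}.2), note that $\ell(O_2)\leq\de$.  Also $O_1\cap O_2$ is countable, or else the sequence would be left rich at every large ordinal.  If $\ell(O_1)<\de$, then $\ell(p_1)=\de$ by (\ref{lem:level}.2), and $\ell(p_0)=\de$ by \eqref{eq:stable}.  If $\ell(O_1)=\de$, there is nothing to prove.  If $\ell(O_1)>\de$, then $\ell(p_1)>\ell(p_2)$, so \eqref{eq:stable} forces $\ell(O_2)=\de$.  In each case, $p_0\in L_\de$.
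\end{proof}

\begin{lemma}\label{lem:poor}
If the sequence is left poor and right poor, then $\Pi\neq\Sy_X$.
\end{lemma}

\begin{proof}
There is a $\de_0$ such that every finite union of sets $L_\de$ with $\de>\de_0$ has uncountable complement.  Otherwise there would be infinitely many disjoint finite sets of indices giving unions with countable complement, and a point common to these unions would contradict (\ref{lem:L}.1).  Increase $\de_0$ so that the dual statement holds too.  By (\ref{lem:L}.1), its dual and Lemma \ref{lem:match}, there exists $\pi\in\Sy_X$ with $L_\de\pi\cap R_\de=\emptyset$ for all $\de>\de_0$.

Suppose $\pi=a_1\cdots a_5$, and let $\de>\de_0$ be stable.  Choose $p_2$ of level $\de$, taking it from an uncountable $A_3$-orbit in $M_0$ if $A_3$ has any uncountable orbits.  By \eqref{eq:stable}, its thread has $\ell(p_3)=\de$.  Now (\ref{lem:L}.2) and its dual give $p_0\in L_\de$ and $p_0\pi\in R_\de$, a contradiction.
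\end{proof}

We turn to sequences that are not anchored.  These have a rather special form.

\begin{lemma}\label{lem:unanchored}
Suppose the sequence is not right anchored.  Then every $A_4$-orbit has countable intersection with every $A_5$-orbit.  Moreover, there are an $A_3$-orbit $E$ and an $A_5$-orbit $C$ such that uncountably many $A_4$-orbits meet both $E$ and $C$.
\end{lemma}

\begin{proof}
Assume the conclusion fails, and consider any product $a_1\cdots a_5$.  We find the threads required for the sequence to be right anchored.

\step{Case 1}  Suppose that all $A_5$-orbits are countable, or that some $A_4$-orbit $F$ and $A_5$-orbit $C$ have uncountable intersection.  In the former situation, let $Z$ be an uncountable $A_4$-orbit, or $Z=X$ if there is none.  In the latter, let $Z=(F\cap C)a_4^{-1}$.  Then $Z$ is uncountable and belongs to some $M_\xi$.  By \eqref{eq:stable}, $\ell(p_5)=\ell(p_3)$ whenever $p_3\in Z$ has sufficiently large level.

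Let $\al$ be sufficiently large.  If some $A_3$-orbit $E$ has uncountable intersection with $Z$, fix one such orbit and take $p_3\in Z\cap E$ of level $\al$.  Then $\ell(p_2)=\al$ by \eqref{eq:stable}.  Otherwise, take any $p_3\in Z$ of level $\al$.  Since $Z\cap O_3$ is countable and not contained in $M_\al$, we have $O_3\notin M_\al$.  Hence $\ell(p_2)\geq\al$.

\step{Case 2}  Otherwise, there is an uncountable $A_5$-orbit $C\in M_0$, and it has countable intersection with each $A_4$-orbit.  By assumption, each $A_3$-orbit meets only countably many of the $A_4$-orbits that meet $C$.  Take $p_5\in C$ of sufficiently large level $\al$.  Then $\ell(p_4)=\al$, and $\ell(O_4)=\al$ by (\ref{lem:level}.2).  Since $O_4$ belongs to a countable set definable from $O_3$ and $C$, we obtain $\al\leq\ell(O_3)\leq\ell(p_2)$.
\end{proof}

\begin{prop}\label{prop:unanchored}
If the sequence is not right anchored, then $\Pi\neq\Sy_X$.
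\end{prop}

\begin{proof}
Take $E,C\in M_0$ as in Lemma \ref{lem:unanchored}.  In $M_0$, choose an uncountable set $W\sub E$ whose points lie in distinct $A_4$-orbits, and a map $w\mapsto z_w$ with $z_w\in wA_4\cap C$ for all $w\in W$.

If $A_1$ has an uncountable orbit, let $Y\in M_0$ be one.  Otherwise, put $Y=X$.  In this second situation the sequence is left anchored, by the dual of Lemma \ref{lem:unanchored}, so by the dual of Lemma~\ref{lem:rich} we may assume it is right poor.  The rest of the proof has four stages.

\step{Stage 1}  We describe the permutations to be used.  Suppose $\ga$ is a level-preserving partial permutation of $X$, with $\dom\ga\sub Y$ and $\im\ga\sub C$, involving only points whose levels are limit ordinals.  Call a point \emph{spare} if it lies in $C$ and its level is not a limit ordinal.  Call it \emph{ordinary} if it is neither spare nor in $\im\ga$.  We say $\pi\in\Sy_X$ is \emph{adapted} to $\ga$ if it extends $\ga$, and
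\[
x\in Y\ \text{ and }\ \ell(x)>\ell(x\pi)\quad\text{whenever $x\pi$ is ordinary.}
\]
Such a $\pi$ exists by Lemma \ref{lem:match}, applied to $X\sm\dom\ga$ and $X\sm\im\ga$.  Indeed, each ordinary point has uncountably many permitted preimages, and the uncountably many spare points are unconstrained.

Suppose $\pi=a_1\cdots a_5$ is adapted to $\ga$, that $\de$ is a stable limit ordinal, and that $p$ is a thread with $\ell(p_3)=\de$.  If $p_5\in C$, then $p_4\in O_4\cap C$, so (\ref{lem:level}.2) and \eqref{eq:stable} give $\ell(p_5)=\ell(p_4)=\de$.  Thus $p_5$ is never spare.  Using \eqref{eq:stable} again, we see that one of the following holds:
\begin{itemize}
\item[(I)] $p_5\in\im\ga$ and $\ell(p_5)=\de$; or
\item[(II)] $p_5$ is ordinary, $p_1\in Y$, and $\ell(p_1)>\ell(p_5)\geq\de$.
\end{itemize}

Suppose an $A_2$-orbit and an $A_3$-orbit have uncountable intersection; we may take both in $M_0$.  If a permutation adapted to $\ga=\emptyset$ were in $\Pi$, we could choose $p_2$ in this intersection, with its level $\de$ a stable limit ordinal.  Then $\ell(p_1)=\ell(p_3)=\de$, and neither (I) nor (II) would hold.  So we assume from now on that all such intersections are countable.

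\step{Stage 2}  We list the possible actions on the orbits fixed so far.  A \emph{guess} $o$ consists of a translation $r$ of $E$, a translation $s$ of $C$, and, if $A_1$ has an uncountable orbit, a translation $t$ of $Y$.  For $w\in W$, put
\[
D_w=(wr^{-1})A_2\qquad\text{and}\qquad v_w=z_ws,
\]
suppressing the dependence on $o$.  By Stage 1, the map $w\mapsto D_w$ has countable fibres, so it is injective on some uncountable $W_o\sub W$.  Shrinking $W_o$, we may arrange that $o$ has one of four types.  If $A_1$ has an uncountable orbit, then either
\begin{itemize}
\item[(a)] $D_w\cap Y\neq\emptyset$ for all $w\in W_o$; or
\item[(b)] $D_w\cap Y=\emptyset$ for all $w\in W_o$.
\end{itemize}
If all $A_1$-orbits are countable, then either
\begin{itemize}
\item[(c)] for each countable $Z$, some $A_1$-orbit meets $D_w$ for infinitely many $w\in W_o\sm Z$; or
\item[(d)] each $A_1$-orbit meets $D_w$ for only finitely many $w\in W_o$.
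\end{itemize}
We take the map $o\mapsto W_o$ in $M_0$.

There are $\aleph_1$ guesses, and by Ulam's theorem $\omega_1$ is a disjoint union of $\aleph_1$ stationary sets \cite{Jech}.  So there are pairwise disjoint stationary sets $S_o$ of limit ordinals, with $o\in M_\de$ for all $\de\in S_o$.  If $\de\in S_o$ and $w\in W_o$ has level $\de$, then $wr^{-1}$, $D_w$, $z_w$ and $v_w$ also have level $\de$: given $o$, each of them determines $w$ and is determined by it.

\step{Stage 3}  We construct $\ga$ and $\pi$.  Let $\de\in S_o$.  If $o$ has type (a) or (c), we define a partial permutation $\ga_\de$ of the points of level $\de$.  Its domain will lie in $Y$, its image will consist of points $v_w$ with $w\in W_o$, and it will have the following property.
\begin{itemize}
\item[($*$)] For each $a\in A_1$ (extending $t$, in type (a)), there are distinct $w,w'\in W_o$ of level $\de$ with $v_w\ga_\de^{-1}a\in D_{w'}$ and $v_{w'}\ga_\de^{-1}a\in D_w$.
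\end{itemize}

In type (a), choose distinct $w,w'\in W_o$ of level $\de$.  By reflection there are $y\in D_w\cap Y$ and $y'\in D_{w'}\cap Y$ of level $\de$.  Let $\ga_\de$ map $yt^{-1}\mapsto v_{w'}$ and $y't^{-1}\mapsto v_w$.

In type (c), reflection gives an $A_1$-orbit $B\in M_{\de+1}$ meeting $D_w$ for infinitely many $w\in W_o$ of level $\de$.  As $B$ is countable, all its points have level $\de$.  List its translations as $t_1,t_2,\ldots$, and set aside one point of $B$.  Since the sets $D_w$ are disjoint, we can recursively choose pairwise distinct $w_1,w_1',w_2,w_2',\ldots\in W_o$ of level $\de$, and pairwise distinct $x_1,x_1',x_2,x_2',\ldots\in B$ other than the point set aside, with $x_nt_n\in D_{w_n}$ and $x_n't_n\in D_{w_n'}$.  Let $\ga_\de$ map $x_n\mapsto v_{w_n'}$ and $x_n'\mapsto v_{w_n}$ for all $n$.

Let $\ga$ be the union of all the $\ga_\de$.  It has the form required in Stage 1.

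If $o$ has type (d) and $\de\in S_o$, choose $w\in W_o$ of level $\de$, call it $w_\de$, and put $N_\de=D_{w_\de}A_1$.  We claim that any finite union of these sets has uncountable complement.  Let $\de$ be the largest index involved, with $\de\in S_o$, and let $V$ be the complement of the union of the other sets.  Then $V\in M_\de$, and $V$ is uncountable by induction.  Only finitely many $w\in W_o$ can have $V\sm D_wA_1$ countable, since otherwise a point of $V$ would lie in infinitely many $D_wA_1$, contrary to (d).  This finite set of $w$ is contained in $M_\de$, so it omits $w_\de$.  The claim follows.

We now choose $\pi$ adapted to $\ga$, with the additional property that
\begin{equation}\label{eq:avoid}
x\notin N_\de\quad\text{whenever $N_\de$ is defined and $x\pi$ is an ordinary point of $R_\de$.}
\end{equation}
This is a further restriction only when all $A_1$-orbits are countable, and then the sequence is right poor.  So an ordinary point lies in only finitely many $R_\de$.  By the claim, uncountably many $A_1$-orbits avoid the corresponding sets $N_\de$, and each has a point outside $\dom\ga$.  Thus every ordinary point still has uncountably many permitted preimages, and Lemma \ref{lem:match} provides~$\pi$.

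\step{Stage 4}  Suppose $\pi=a_1\cdots a_5$.  Let $o$ be the guess obtained by restricting $a_3$, $a_5$ and, where applicable, $a_1$.  Choose a stable $\de\in S_o$.

If $o$ has type (b) or (d), then $\im\ga$ has no points of level $\de$, so (II) holds for every thread with $\ell(p_3)=\de$.  In type (b), taking $p_3=w\in W_o$ gives $p_1\in D_w\cap Y$, which is impossible.  In type (d), taking $p_3=w_\de$ gives $p_0\in N_\de$, while $p_5\in R_\de$ by the dual of (\ref{lem:L}.2).  This contradicts~\eqref{eq:avoid}.

So $o$ has type (a) or (c).  Take $w,w'$ as in ($*$), for $a=a_1$, and consider the threads $p,p',q$ with
\[
p_3=w,\qquad p_3'=w',\qquad q_5=v_w.
\]
Then $q_4=z_w$ and $q_1\in D_{w'}$.  So $q$ passes through the same $A_4$-orbit as $p$, and the same $A_2$-orbit as $p'$.  All entries of these threads have level at least $\de$, and $p_3$, $q_4$, $p_2'$, $q_1$ have level exactly $\de$.

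If (I) held for $p$, then $p_5=v_u$ for some $u\in W_o$.  Then $z_u=p_4\in wA_4$, so $u=w$ and $p=q$.  This is impossible, as $p_1\in D_w$ and $q_1\in D_{w'}$.  Hence (II) holds for $p$, and
\[
\ell(p_1')\leq\ell(q_2)\leq\ell(q_3)\leq\ell(p_4)\leq\ell(p_5)<\ell(p_1).
\]
Here the first and third inequalities follow from (\ref{lem:level}.3), applied in $D_{w'}$ and $wA_4$.  Both of these orbits have level at most $\de$, so the second and fourth follow from (\ref{lem:level}.2), applied to the countable intersections $D_{w'}\cap q_3A_3$ and $wA_4\cap p_5A_5$.  The last is (II).  Interchanging $w$ and $w'$ gives $\ell(p_1)<\ell(p_1')$, a contradiction.  Therefore $\pi\notin\Pi$.
\end{proof}

\begin{thm}\label{thm:aleph1}
If $|X|=\aleph_1$, then $\aw(\Sy_X)=6$.  Consequently, six is the least $k$ such that every infinite symmetric group is a product of $k$ abelian subgroups.
\end{thm}

\begin{proof}
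Suppose $\Pi=\Sy_X$.  By Proposition \ref{prop:unanchored} and its dual, the sequence is anchored on both sides.  By Lemma \ref{lem:rich} and its dual, it is poor on both sides.  This contradicts Lemma \ref{lem:poor}.  So $\aw(\Sy_X)\geq6$, and Theorem \ref{thm:six} gives the rest.
\end{proof}

\begin{rem}
The alternative between rich and poor sequences resembles the stationary set criteria for colouring numbers and transversals in \cite{She}.  Our proof uses $|X|=\aleph_1$ in an essential way in Stage 3, where an ordinary point imposes only finitely many of the conditions~\eqref{eq:avoid}.
\end{rem}

\section{A factorization with five factors for strong limit cardinals}\label{sect:limit}

In this section, $\ka=|X|$ is an uncountable strong limit cardinal, and a set is \emph{small} if it has size less than $\ka$.  We follow the plan of Section \ref{sect:six}, but with a class of bijections that needs only three factors.

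Let $\Ga$ be as in Section \ref{sect:six}, and put $e=e_0$.  Let $V$ be the set of finite sequences over $\Ga$, and $V^+$ the set of nonempty ones.  The \emph{children} of $v\in V$ are the sequences $v^\frown x$ for $x\in\Ga$, and the \emph{parity} of $v$ is that of its length.  Put $P=V\times\Ga$.  We call $\{v\}\times\Ga$ the \emph{row} of $v$, and a set $\{v\}\times(t+\mathbb Ze)$ a \emph{line}.  For $\ve=0,1$, let $P^\ve$ be the union of the rows of sequences of parity $\ve$.

A \emph{selection} is a family $s=(s_v)_{v\in V^+}$ of elements of $\Ga$.  It determines a map $\lam_s:P\to V^+$ by
\[
(v,x)\lam_s=
\begin{cases}
v&\text{if $v\in V^+$ and $x=s_v$,}\\
v^\frown(x-e)&\text{if $v\in V^+$ and $x\in s_v+\N e$,}\\
v^\frown x&\text{otherwise.}
\end{cases}
\]
The unselected points in the row of $v$ are mapped bijectively onto the children of $v$.  So each $w\in V^+$ has two preimages, one in its own row and one in the row of its parent.  Hence $\lam_s$ restricts to bijections $\lam_s^\ve:P^\ve\to V^+$.  Put
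\[
g_s=\lam_s^0(\lam_s^1)^{-1}:P^0\to P^1,
\]
and write $\lam^\ve$ for $\lam_s^\ve$ when every $s_v$ is $0$.

\begin{lemma}\label{lem:three}
There are abelian groups $G^\ve\leq\Sy_{P^\ve}$ and $G\leq\Sy_{V^+}$ such that $g_s\in G^0\lam^0G(\lam^1)^{-1}G^1$ for every selection $s$.
\end{lemma}

\begin{proof}
Let $G^\ve$ be the translation group of the partition of $P^\ve$ into rows, and $G$ that of the partition of $V^+$ into the sets $\{v^\frown x:x\in\Ga\}$.  Put $s_\emptyset=0$.  Let $a^\ve\in G^\ve$ be the map $(v,x)\mapsto(v,x-s_v)$.  Let $c^\ve\in G$ send $v^\frown x$ to $v^\frown(x+s_v)$ when $v$ has parity $\ve$, and fix it otherwise.  Checking the three clauses in the definition of $\lam_s$ gives $\lam_s^\ve=a^\ve\lam^\ve c^\ve$.  Since $c^0(c^1)^{-1}\in G$, the result follows.
\end{proof}

The outer factors will have small orbits, each large enough for one translation to meet all the requirements arising from the earlier orbits.

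\begin{lemma}\label{lem:pattern}
Let $\mu$ be an infinite cardinal, and $N$ a nonempty set of size at most $\mu$.  There are an abelian group $K$ of size $2^\mu$ and a map $\chi:K\to N$ with the following property: for every $S\sub K$ of size at most $\mu$, and every $\phi:S\to N$, some $t\in K$ satisfies $(x+t)\chi=x\phi$ for all $x\in S$.
\end{lemma}

\begin{proof}
Take any abelian group $K$ of size $2^\mu$, and list the pairs $(S,\phi)$ in order type $2^\mu$.  For each in turn, choose $t$ so that $S+t$ avoids the points where $\chi$ is already defined, and define $\chi$ on $S+t$ as required.  Fewer than $2^\mu$ values of $t$ are excluded at each step.  Define $\chi$ arbitrarily on any remaining points.
\end{proof}

\begin{prop}\label{prop:two}
There are abelian groups $H^\ve\leq\Sy_{P^\ve}$ such that every bijection $f:P^0\to P^1$ belongs to $H^0g_sH^1$ for some selection $s$.
\end{prop}

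\begin{proof}
We first construct the groups, independently of $f$.

\step{Stage 1}  Choose small sets $T_\xi$ ($\xi<\operatorname{cf}\ka$) covering $P$, with $T_\xi\sub P^\ve$ when the ordinal $\xi$ has parity $\ve$.  We recursively partition $P$ into small blocks $P_\xi$ ($\xi<\operatorname{cf}\ka$).  Let $\xi$ have parity $\ve$, and put $Q_\xi=\bigcup_{\eta<\xi}P_\eta$, a small set.  Let $N_\xi$ consist of the sequences of parity $\ve$ of the form $v^\frown x$ or $v^\frown(x-e)$ with $(v,x)\in Q_\xi$.

Apply Lemma \ref{lem:pattern} with $\mu=|Q_\xi|+|T_\xi|+\aleph_0$ and $N=N_\xi\cup\{*\}$, where $*$ is a new symbol.  The group $K$ is small, as $\ka$ is a strong limit, and every fibre of $\chi$ has size at least $\mu$.  Each row contains $\ka$ lines, so we may identify $K$ with a subset $P_\xi$ of $P^\ve\sm Q_\xi$ in such a way that
\begin{itemize}
\item the fibre of $*$ contains $T_\xi\sm Q_\xi$, and
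\item for $w\in N_\xi$, each point in the fibre of $w$ lies in the row of $w$, on a line disjoint from $Q_\xi$.
\end{itemize}
The blocks $P_\xi$ then partition $P$.  Let $H$ be the translation group of this partition, and $H^\ve$ its restriction to $P^\ve$.

\step{Stage 2}  Given $f$, write $\bar p=pf$ for $p\in P^0$, and $\bar p=pf^{-1}$ for $p\in P^1$.  The points $p$ and $\bar p$ lie in different blocks; call the one in the block of larger index \emph{late}.  We will construct $h\in H$ one block at a time.  Call $ph$ \emph{marked} if $p$ is late.  Give an unmarked point $(v,x)$ the \emph{label} $v^\frown(x-e)$ if $x\in t+\N e$ for some marked point $(v,t)$, and the label $v^\frown x$ otherwise.  We require that
\begin{itemize}
\item[($\dagger$)] if $p\in P_\xi$ is late and $\bar ph$ has label $w$, then $ph$ lies in the row of $w$, on a line disjoint from~$Q_\xi$.
\end{itemize}
By the condition on lines, the labels in $Q_\xi$ are determined by $h|_{Q_\xi}$ and are unaffected by later choices.  The block $P_\xi$ has at most $|Q_\xi|$ late points, and the labels $w$ prescribed for them belong to $N_\xi$.  So Lemma \ref{lem:pattern} gives a translation of $P_\xi$ satisfying ($\dagger$).

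\step{Stage 3}  By ($\dagger$), the marked points in the row of $w$ correspond bijectively to the unmarked points with label $w$.  In particular, the row of the empty sequence has no marked point.  If $v$ is empty, or its row has exactly one marked point, then each child of $v$ occurs exactly once as a label.  By induction on length, the row of each $v\in V^+$ has exactly one marked point, say $(v,s_v)$.

For this selection $s$, the label of an unmarked point is its image under $\lam_s$.  So ($\dagger$) says that $ph\lam_s=\bar ph\lam_s$ for all $p\in P$.  Thus $phg_s=pfh$ for all $p\in P^0$, and $f\in H^0g_sH^1$.
\end{proof}

\begin{thm}\label{thm:limit}
If $|X|$ is an uncountable strong limit cardinal, then $\aw(\Sy_X)\leq5$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:three} and Proposition \ref{prop:two}, every bijection $P^0\to P^1$ belongs to $H^0G^0\lam^0G(\lam^1)^{-1}G^1H^1$.  Now apply Lemma \ref{lem:const}.
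\end{proof}

\begin{cor}\label{cor:depends}
The abelian width of an infinite symmetric group depends on the cardinality of the underlying set.  It equals $6$ at $\aleph_1$, and is at most $5$ at the strong limit cardinal $\beth_\omega$.\qed
\end{cor}

\begin{rem}
Under the continuum hypothesis, Theorem \ref{thm:aleph1} gives $\aw(\Sy_{\mathbb R})=6$.  We have determined the best bound valid for all infinite sets, but not the width at each individual cardinal.  In particular, we do not know whether $\aw(\Sy_X)=6$ whenever $|X|$ is an infinite successor cardinal.
\end{rem}

\end{document}
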